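# Gentle Perturbations of the Free Bose Gas at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentle (bounded trigonometric) perturbations of the noncritical free Bose gas are studied in infinite volume, in any dimension and at any positive temperature, with no condition on the size or sign of the coupling. It is proved that every translation invariant Gibbs field has the two-sided Markov property on the Euclidean time circle, is Osterwalder–Schrader positive, and is determined by its law at any two distinct times. The $W^*$-KMS structure reconstructed from the abelian sector is shown to be that of the whole Weyl algebra. Two questions of Gielerak and Olkiewicz are thereby answered at all couplings. Uniqueness of the Gibbs field is not assumed, and it is shown to fail for some of these perturbations.

**Key words:** Bose gas, gentle perturbations, two-sided Markov property, $W^*$-KMS structure, Weyl algebra, relative entropy.

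## 1. Introduction

A thermal Bose field can be described in Euclidean time by a stochastic process on a circle. Klein and Landau [1] showed how to recover a $W^*$-KMS structure from such a process. They also singled out the two-sided Markov property: two complementary arcs are independent given the field at their end points. Perturbations with a spatial cutoff preserve this property and the algebra of observables [1,2]. Neither fact passes automatically to the thermodynamic limit.

Gielerak and Olkiewicz [3] proved that the free thermal process of the Bose gas is two-sided Markov, and that it determines the thermal structure of the whole Weyl algebra. They then constructed thermodynamic limits of gentle perturbations on the abelian sector, either at small coupling or under sign conditions giving correlation inequalities. They asked whether the two properties of the free gas survive in these limits [3, §§4.1, 4.3], and announced the Markov property at small coupling. The sequel [4] treats the critical gas, and [5] reports a weak coupling limit on the Weyl algebra for polynomial perturbations. We know of no earlier answer to either question beyond weak coupling.

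The main objective of this paper is to answer both questions for every gentle perturbation and every translation invariant Gibbs field (Theorems 3.3 and 3.4). Global Markov properties are usually derived from strong uniqueness [6] or from monotonicity [7], and they can fail for extremal Gibbs states of lattice systems [8,9]. Neither tool is available here, and Proposition 3.5 shows that our class contains models with several phases. The recent Markov properties of quantum Gibbs states [10] concern spatial regions and are a different notion.

The proof has two parts. In Section 2 we show that a Gibbs field is determined by its restriction to any arc of the circle. In Section 3 we cut the circle at two times, make the two arcs conditionally independent, and show by an entropy argument that the resulting field is again Gibbs. It must therefore be the original field.

The closest antecedents of this scheme are the entropy proofs of Markov properties for classical lattice systems by Kuik [11] and by Goldstein, Kuik and Schlijper [12]. Conditionally independent joinings are combined with entropy in [13]. The real-time series used in Section 2 is the Dyson expansion for Weyl operators, as in [14,15]. The description of Gibbs fields by integration by parts follows [3,16].

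## 2. The Perturbed Bose Gas. Euclidean Aspects

Fix $d\ge1$ and $\beta>0$, and put $K=\mathbb R/\beta\mathbb Z$. Let $\mathcal E(p)=p^2$ or $\mathcal E(p)=\sqrt{p^2+m^2}$ with $m\ge0$, and let $h=\mathcal E(-i\nabla)-\beta^{-1}\log z$. The activity $z$ is noncritical, that is, $h\ge h_0>0$. The free thermal covariance is the $\beta$-periodic function
$$c(t)=\frac{\cosh((\beta/2-t)h)}{\sinh(\beta h/2)},\qquad 0\le t\le\beta. \tag{2.1}$$

Let $\mathcal D$ be the space of real functions on $\mathbb R^d$ with all derivatives integrable, with the norms $\|f\|_{(N)}=\sum_{|\gamma|\le N}\|\partial^\gamma f\|_1$. Its complexification is $\mathcal D_{\mathbb C}$, and $(f,g)=\int\bar fg$.

**Lemma 2.1.** *If $F$ is smooth on $[h_0,\infty)$, and $F$ and all its derivatives are polynomially bounded, then $F(h)$ is continuous on $\mathcal D_{\mathbb C}$. The estimates depend only on these bounds.*

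**Proof:** Split the symbol $F(h(p))$ by a smooth cutoff at $|p|\sim1$. For large $N$ the outer part times $(1+p^2)^{-N}$ has integrable derivatives up to order $d+1$, hence an integrable kernel. From the inner part subtract $F(h(0))$ times the cutoff. The remainder has derivatives of order $\gamma$ bounded by $C|p|^{1-|\gamma|}$. Its dyadic piece at $|p|\sim2^{-j}$ therefore has a kernel of $L^1$ norm $O(2^{-j})$, and these norms are summable. $\square$

### 2.1 Gibbs fields

A *field* is the law of a family of real random variables $\phi(t,f)$, $t\in K$, $f\in\mathcal D$, linear in $f$ and $L^2$-continuous in $(t,f)$. The variables with $t\in I$ generate the $\sigma$-algebra $\Sigma(I)$. The free field $\mu_0$ is centred Gaussian with covariance $(f,c(t-s)g)$.

Let $\mathcal T$ be the space of finite sums $J=\sum\sigma_j\otimes f_j$, with $\sigma_j$ finite real measures on $K$ and $f_j\in\mathcal D$. Put
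$$\phi(J)=\sum_j\int\phi(t,f_j)\,\sigma_j(dt),\qquad \langle J,k\rangle=\sum_j\int(f_j,k(t))\,\sigma_j(dt),$$
$$\Gamma J(t)=\sum_j\int c(t-s)f_j\,\sigma_j(ds).$$
A function $e^{i\phi(J)}$ will be called an *exponential*.

The perturbations are of the following form.

**(GP)** Fix $r\ge1$ and a real $\chi\in C_c^\infty(\mathbb R^d)$, and write $\chi_x=\chi(\cdot-x)$. For $v=(\alpha_1,x_1,\dots,\alpha_r,x_r)\in(\mathbb R\times\mathbb R^d)^r$ put $\xi_v=\sum_l\alpha_l\chi_{x_l}$. Let $\varrho(dv)$ be the product of $dx_1$ and a finite complex measure in the variables $\alpha_l$ and $x_l-x_1$. We assume that the $\alpha_l$ are bounded on its support, and that $\alpha\mapsto-\alpha$ takes $\varrho$ to $\bar\varrho$. For bounded $\Lambda\subset\mathbb R^d$ put
$$V_\Lambda(\phi)=\int_Kdt\int_{x_1,\dots,x_r\in\Lambda}\varrho(dv)\,e^{i\phi(t,\xi_v)},\qquad \mu_\Lambda=Z_\Lambda^{-1}e^{-V_\Lambda}\mu_0. \tag{2.2}$$

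The real local and nonlocal perturbations (LGP) and (nLGP) of [3] belong to this class, with $r=1$ and $r=2$. The coupling constant and the Wick factors are absorbed in $\varrho$.

There is a constant $\kappa$ such that
$$\int|\varrho|(dv)\,|(\xi_v,g)|\le\kappa\|g\|_1. \tag{2.3}$$
Hence the increments of the infinite volume interaction $V$ exist. For bounded, piecewise continuous $u:K\to\mathcal D_{\mathbb C}$ we define the bounded random variable
$$\Delta_uV(\phi)=\int_Kdt\int\varrho(dv)\,e^{i\phi(t,\xi_v)}\big(e^{i(\xi_v,u(t))}-1\big). \tag{2.4}$$
We write $\partial_u$ for the derivative in the direction $u$. For real $u$, both $\Delta_uV$ and $\partial_uV$ are real and bounded by $\kappa\|u\|_1$, where the norm is that of $L^1(K\times\mathbb R^d)$.

**Definition 2.2.** A field is *Gibbs* if, for every exponential $F$ and every $J\in\mathcal T$,
$$\mathbb E\,\partial_kF=\mathbb E\big[F\,(\phi(J)+\partial_kV)\big],\qquad k=\Gamma J. \tag{2.5}$$
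It is *homogeneous* if it is invariant under translations by $\mathbb Z^d$.

Equation (2.5) is the differential form of the DLR equations. For an exponential $G$ put
$$\Psi_G(u)=\mathbb E\big[G(\phi+u)\,e^{-\Delta_uV}\big].$$

**Lemma 2.3.** *Consider a Gibbs field, and let $J\in\mathcal T$ and $k=\Gamma J$. Then*
$$\|\phi(J)\|_{L^2}\le\|J\|_*:=\langle J,k\rangle^{1/2}+\kappa\|k\|_1. \tag{2.6}$$
*For every exponential $G$,*
$$\mathbb E\big[e^{i\phi(J)}G(\phi+u)e^{-\Delta_uV}\big]=e^{-\frac12\langle J,k\rangle}\,\Psi_G(u+ik). \tag{2.7}$$
*For every nonnegative or integrable $F$,*
$$\mathbb EF=\mathbb E\big[F(\phi+k)\,e^{-\phi(J)-\frac12\langle J,k\rangle-\Delta_kV}\big]. \tag{2.8}$$

**Proof:** Take $F=e^{iy\phi(J)}$ in (2.5) and differentiate at $y=0$. This gives $\mathbb E\phi(J)^2=\langle J,k\rangle-\mathbb E[\phi(J)\partial_kV]$, whence (2.6).

Next let $F_y=e^{i(1-y)\phi(J)}G(\phi+u+iyk)\exp(-\Delta_{u+iyk}V)$. Expanding the last factor expresses $F_y$ as an absolutely convergent series of integrals of exponentials, on which $\partial_k$ acts termwise. So (2.5) holds for $F_y$. Direct differentiation gives
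$$\frac{dF_y}{dy}=i\big[\partial_kF_y-(\phi(J)+\partial_kV)F_y\big]+(1-y)\langle J,k\rangle F_y.$$
Thus $\mathbb EF_1=e^{\langle J,k\rangle/2}\,\mathbb EF_0$, which is (2.7).

In (2.7) set $u=0$ and replace $J$ by $yJ$. The right side is entire in $y$, so $\phi(J)$ has all exponential moments. At $y=-i$ we obtain
$$\mathbb E[e^{\phi(J)}G]=e^{\frac12\langle J,k\rangle}\,\mathbb E[G(\phi+k)e^{-\Delta_kV}].$$
Both sides are characteristic functionals of positive measures, so the equality extends to measurable $G\ge0$. Taking $G=Fe^{-\phi(J)}$ gives (2.8). $\square$

**Proposition 2.4.** *Let $\Lambda_n\uparrow\mathbb R^d$. The sequence $\mu_{\Lambda_n}$ has limit points in the sense of finite dimensional distributions, and all of them are Gibbs fields. For cubes $\Lambda_n$ the same holds for the averages $|\Lambda_n|^{-1}\int_{\Lambda_n}\mu_{\Lambda_n-x}\,dx$, whose limit points are translation invariant.*

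**Proof:** Gaussian integration by parts gives (2.5) for $\mu_\Lambda$, with $V_\Lambda$ in place of $V$. Hence (2.6) holds for all $\mu_\Lambda$ and for their averages. Moreover $\|\delta_t\otimes f-\delta_s\otimes g\|_*\to0$ as $(s,g)\to(t,f)$, so the characteristic functions are equicontinuous. Since $\mathcal D$ is separable, a diagonal argument yields limit fields.

In (2.5) the term with $\phi(J)$ converges by uniform integrability. The term with $\partial_kV_\Lambda$ converges by dominated convergence in $(t,v)$. For the averages, the proportion of $x$ within a fixed distance of $\partial\Lambda_n$ tends to zero, which gives both (2.5) and translation invariance. $\square$

### 2.2 Analyticity in the Euclidean time

No symmetry or reflection positivity of the Gibbs field is assumed in this subsection. For $t\in K$ and $f=a+ib$ with $a,b\in\mathcal D$, define
$$u_{t,f}(t+s)=i\,\frac{e^{-sh}\bar f+e^{-(\beta-s)h}f}{1-e^{-\beta h}},\qquad0\le s<\beta.$$
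Then $u_{t,a}=i\Gamma(\delta_t\otimes a)$, the function $u_{t,ib}$ is real, and $u_{t,f}(t\pm0)=ic(0)a\pm b$.

Let $G=\exp(i\sum_j\phi(t_j,f_j))$, and let $I$ be an open arc containing no $t_j$. For $t\in I$ put
$$\Phi_G(t,f)=e^{-\frac12(f,c(0)f)}\,\Psi_G(u_{t,f}). \tag{2.9}$$
This will turn out to represent the insertion of the Weyl operator $W(f)$ at time $t$. By (2.7),
$$\Phi_G(t,f)=e^{-\frac12(b,c(0)b)}\,\mathbb E\big[e^{i\phi(t,a)}G(\phi+u_{t,ib})\exp(-\Delta_{u_{t,ib}}V)\big]. \tag{2.10}$$

For functions on $\mathcal D_{\mathbb C}$ define
$$A\Phi(f)=\frac d{ds}\Phi(e^{ish}f)\Big|_{s=0},\qquad Q\Phi(f)=2\int\varrho(dv)\,\sin(\xi_v,\operatorname{Im}f)\,\Phi(f+\xi_v).$$
Write $\|\cdot\|=\|\cdot\|_{(N)}$ for a fixed, sufficiently large $N$. The shift in (2.10) is real, so Lemma 2.1 and (2.6) give
$$|\Phi_G(t,f)|\le e^{C\|f\|},\qquad|A\Phi_G(t,f)|\le C_G(1+\|f\|)\,\|hf\|\,e^{C\|f\|}, \tag{2.11}$$
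with $C$ independent of $G$ and of the field. The functions $\Phi_G$, $A\Phi_G$ and $Q\Phi_G$ are continuous in $(t,f)$, by (2.3) and dominated convergence.

**Lemma 2.5.** *On $I$ we have $\partial_t\Phi_G=i(A+Q)\Phi_G$.*

**Proof:** Put $u=u_{t,f}$ and write the time integral in $\Delta_uV$ over $(t,t+\beta)$. Its integrand is bounded and $L^2$-continuous, so the Leibniz rule applies and gives two contributions.

Away from the jump,
$$\partial_tu_{t,f}=i\,\frac d{ds}u_{t,e^{ish}f}\Big|_{s=0}.$$
The integrand of $\Psi_G$ is holomorphic in $u$, and $(f,c(0)f)$ is invariant under $e^{ish}$. This part therefore contributes $iA\Phi_G$.

The end points contribute to $\partial_t\Delta_uV$ the term
$$\int\varrho(dv)\,e^{i\phi(t,\xi_v)}\big(e^{i(\xi_v,u(t-0))}-e^{i(\xi_v,u(t+0))}\big)=-2i\int\varrho(dv)\,e^{i\phi(t,\xi_v)}e^{-(\xi_v,c(0)a)}\sin(\xi_v,b).$$
By (2.7) with $J=\delta_t\otimes\xi_v$,
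$$e^{-\frac12(f,c(0)f)-(\xi_v,c(0)a)}\,\mathbb E\big[e^{i\phi(t,\xi_v)}G(\phi+u)e^{-\Delta_uV}\big]=\Phi_G(t,f+\xi_v).$$
So the end points contribute $iQ\Phi_G$. $\square$

For $f\in\mathcal D_{\mathbb C}$ put $f^{(0)}=f$ and $f^{(l)}=f^{(l-1)}+e^{-is_lh}\xi_{v_l}$. The Dyson series is
$$T_s\Phi(f)=\sum_{n\ge0}\int_0^sds_n\cdots\int_0^{s_2}ds_1\int\prod_{l=1}^n\Big[2\sin\big(\xi_{v_l},\operatorname{Im}e^{is_lh}f^{(l-1)}\big)\varrho(dv_l)\Big]\,\Phi(e^{ish}f^{(n)}). \tag{2.12}$$

**Proposition 2.6.** *There is $s_0>0$, independent of $f$, $G$ and the field, such that $\Theta(t,s)=[T_s\Phi_G(t,\cdot)](f)$ is a holomorphic function of $s+it$ for $|s|<s_0$, $t\in I$. In particular $\Phi_G(t,f)=\Theta(t,0)$ is real analytic in $t\in I$.*

**Proof:** Let $M$ bound $\|e^{ish}\xi_v\|$ and $\|he^{ish}\xi_v\|$ for $|s|\le1$ and $v\in\operatorname{supp}\varrho$. It is finite because the norms are translation invariant. Let $M_f$ be the corresponding bound for $f$. By (2.3) and (2.11), for $|s|\le1$ the $n$-th term of the series is at most
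$$\frac{(2\kappa|s|)^n}{n!}\,e^{C(M_f+nM)}\prod_{l=0}^{n-1}(M_f+lM).$$
This is summable for $|s|<s_0:=\min\{1,(2\kappa Me^{CM})^{-1}\}$. Replacing $\Phi_G$ by $A\Phi_G$, $Q\Phi_G$ or $\partial_t\Phi_G$ costs only a polynomial in $n$. Hence $\Theta$ is $C^1$ and may be differentiated termwise.

Differentiating in $s$ the factor $\Phi_G(t,e^{ish}f^{(n)})$ gives $T_sA\Phi_G$. Differentiating the upper limit of integration gives $T_sQ\Phi_G$. By Lemma 2.5,
$$\partial_t\Theta=iT_s(A+Q)\Phi_G=i\,\partial_s\Theta,$$
which is the Cauchy–Riemann equation. $\square$

**Corollary 2.7.** *Two Gibbs fields which coincide on $\Sigma(I_0)$ for a nonempty open arc $I_0$ are equal.*

**Proof:** We may take $I_0=(0,\delta)$. For $0<t_1<\dots<t_n<\beta$ let $D$ be the difference of the two expectations of $\exp(i\sum\phi(t_j,f_j))$, and put $t_0=0$, $t_{n+1}=\beta$.

Suppose that $D=0$ whenever $t_1,\dots,t_l\in I_0$; this holds for $l=n$. Fix $t_1,\dots,t_{l-1}\in I_0$ and $t_{l+1},\dots,t_n$. By Proposition 2.6 and (2.10), $D$ is analytic in $t_l\in(t_{l-1},t_{l+1})$. It vanishes for $t_l$ close to $t_{l-1}$, hence on the whole interval. Downward induction on $l$ and continuity give $D\equiv0$. $\square$

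## 3. Gentle perturbations at arbitrary coupling: Thermal structure of the homogeneous Gibbs fields

### 3.1 The abelian sector

Fix $0<\tau<\beta$, and put $I_+=[0,\tau]$ and $I_-=[\tau,\beta]$. We write $V^\pm$ for the parts of the interaction with $t\in I_\pm$. We first choose coordinates adapted to this cut.

**Lemma 3.1.** *There are $J_e\in\mathcal T$, indexed by $e=(x,j)\in\mathbb Z^d\times\mathbb N$, and a partition $\mathbb N=N_0\cup N_+\cup N_-$ with the following properties, where $k_e=\Gamma J_e$.*

1. *$J_{x,j}$ is the translate of $J_{0,j}$ by $x$, and $\langle J_e,k_{e'}\rangle=\delta_{ee'}$.*
2. *For $j\in N_0$, $J_e$ is carried by the times $\{0,\tau\}$. For $j\in N_\pm$, $J_e$ is carried by $I_\pm$ and $k_e$ vanishes on $I_\mp$.*
3. *For $J\in\mathcal T$, $\|J-\sum_{e\in E}\langle J,k_e\rangle J_e\|_*$ is bounded over finite sets $E$ and tends to zero as $E$ exhausts $\mathbb Z^d\times\mathbb N$. Both statements are uniform over $J=\delta_t\otimes f$ with $t\in K$ and $f$ in a compact subset of $\mathcal D$.*

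**Proof:** For each numerical value of $h$, $c(t-s)$ is the reproducing kernel of $H^1(K)$ with the squared norm $(2h)^{-1}\int(\dot g^2+h^2g^2)\,dt$. An orthonormal basis of this space consists of the two boundary modes
$$g(t)=\frac{c(t)\pm c(t-\tau)}{\sqrt{2(c(0)\pm c(\tau))}}$$
and, for each of the two arcs, the modes
$$g(t)=\Big(\frac{4h}{\ell(\omega^2+h^2)}\Big)^{1/2}\sin\omega t',\qquad\omega=\pi l/\ell,\quad l\ge1,$$
extended by zero. Here $\ell$ is the length of the arc and $t'$ is the distance along it. We assign $l=1$ to the boundary modes.

In space we use the local cosine basis [17]. For a suitable $\vartheta\in C_c^\infty(\mathbb R)$, the functions
$$\eta_{x,q}(y)=\prod_{n=1}^d\sqrt2\,\vartheta(y_n-x_n)\cos\big(\pi(q_n+\tfrac12)(y_n-x_n)\big),\qquad x\in\mathbb Z^d,\ q\in\mathbb N_0^d,$$
form an orthonormal basis of $L^2(\mathbb R^d)$. Let $j$ enumerate the pairs $(g,q)$, and partition them according to the type of $g$. Put
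$$k_{x,j}(t)=g(t)\eta_{x,q},\qquad J_e=(2h)^{-1}(-\partial_t^2+h^2)k_e,$$
with the derivative taken in the sense of distributions. Then $J_e\in\mathcal T$, and assertions 1 and 2 hold.

The functions $l\,g(t)$ of $h$ satisfy the hypothesis of Lemma 2.1 uniformly in $g$ and $t$. Integration by parts against the cosines therefore gives, for every $N$, some $N'=N'(N)$ and a fixed $N''$,
$$\sum_x|(k_{x,j}(t),f)|\le\frac{C_N\|f\|_{(N')}}{l\,(1+|q|)^N},\qquad\|k_{x,j}\|_1\le\frac{C(1+|q|)^{N''}}l. \tag{3.1}$$
For $J=\delta_t\otimes f$, Parseval's identity bounds the seminorm in assertion 3 by
$$\Big(\sum_{e\notin E}(k_e(t),f)^2\Big)^{1/2}+\kappa\sum_{e\notin E}|(k_e(t),f)|\,\|k_e\|_1.$$
By (3.1) these sums are bounded, and their tails in $j$ are uniformly small. For fixed $j$ the map $(t,f)\mapsto((k_{x,j}(t),f))_x$ is continuous into $\ell^1$, so the tails in $x$ are uniformly small on compact sets. General $J$ follow by integration in $t$. $\square$

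Put $w_e=\phi(J_e)$ and $\phi_E=\sum_{e\in E}w_ek_e$. Let $w^0,w^+,w^-$ be the three groups of coordinates. By (2.6), $\phi_E(t,f)\to\phi(t,f)$ in $L^2$ under every Gibbs field. Consequently $w^0$ generates $\Sigma(\{0,\tau\})$, and $(w^0,w^\pm)$ generates $\Sigma(I_\pm)$.

**Proposition 3.2.** *Let $\mu_+$ and $\mu_-$ be homogeneous Gibbs fields which coincide on $\Sigma(\{0,\tau\})$. Let $\nu$ be the field which equals $\mu_\pm$ on $\Sigma(I_\pm)$ and makes $\Sigma(I_+)$ and $\Sigma(I_-)$ conditionally independent given $\Sigma(\{0,\tau\})$. Then $\nu$ is a homogeneous Gibbs field.*

**Proof:** Homogeneity is clear. Let $B\subset\mathbb Z^d$ be a cube, and put $\Lambda=B+[0,1)^d$ and $E=B\times\{1,\dots,n\}$. On $\mathbb R^E$ consider the probability measure
$$\gamma(dw)\propto\exp\big(-\tfrac12|w|^2-V_\Lambda(\phi_E)\big)\,dw.$$
Relative entropy is denoted by $H$. The symbol $o(1)$ refers to the limit in which first $B\uparrow\mathbb Z^d$ and then $n\to\infty$.

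**Step 1.** We show that the marginal $\mu^E$ of any Gibbs field $\mu$ satisfies
$$H(\mu^E|\gamma)\le o(1)\,|B|. \tag{3.2}$$
Put $\phi^\perp=\phi-\phi_E$ and $S=\frac12\sum_{e\in E}w_e^2+\Delta_{\phi_E}V(\phi^\perp)$. By (2.8), the $\sigma$-finite measure $e^S\mu$ is invariant under translations of the coordinates in $E$. Their conditional law $\gamma'$ given $\phi^\perp$ therefore has density proportional to $e^{-S}$.

Separate the $v$ with all points in $\Lambda$, written $v\subset\Lambda$, from the others. After adding to $S$ a function of $\phi^\perp$ alone, we find $\gamma'\propto e^{-D}\gamma$ with $|D|\le D_1+D_2$, where
$$D_1=\int_Kdt\int_{v\subset\Lambda}|\varrho|(dv)\,|\phi^\perp(t,\xi_v)|,\qquad D_2=\sum_{e\in E}|w_e|\int_Kdt\int_{v\not\subset\Lambda}|\varrho|(dv)\,|(\xi_v,k_e(t))|.$$
Jensen's inequality gives $H(\gamma'|\gamma)\le\int D\,d\gamma-\int D\,d\gamma'$. By convexity of $H$,
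$$H(\mu^E|\gamma)\le2\,\mathbb E_\mu D_1+\mathbb E_\mu D_2+\mathbb E_\gamma D_2.$$

By Lemma 3.1 and (2.6), $\|\phi^\perp(t,\chi_y)\|_{L^2}$ is uniformly bounded. It is uniformly small when $n$ and the distance from $y$ to $\Lambda^c$ are large. Hence $\mathbb E_\mu D_1=o(1)|B|$.

Next, $\mathbb E|w_e|\le1+\kappa\|k_e\|_1$ under $\mu$, and also under $\gamma$ by the same integration by parts. The coefficient of $|w_{x,j}|$ in $D_2$ is at most $\kappa\|k_{0,j}\|_1$. By dominated convergence it tends to zero as the distance from $x$ to $\Lambda^c$ grows. So, for fixed $n$, both expectations of $D_2/|B|$ tend to zero. This proves (3.2).

**Step 2.** Let $\nu_E$ be the finite dimensional analogue of $\nu$. Under it, $(w^0,w^+)$ has its law under $\mu_+^E$, and $w^-$ is then drawn from its conditional law under $\mu_-^E$ given $w^0$. Only coordinates in $E$ are used here, so $\nu_E$ need not be a marginal of $\nu$.

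Since $V^\pm_\Lambda(\phi_E)$ depends only on $(w^0,w^\pm)$, the groups $w^+$ and $w^-$ are conditionally independent given $w^0$ under $\gamma$ as well. By the chain rule, $H(\nu_E|\gamma)$ is the relative entropy of $(w^0,w^+)$ under $\mu_+^E$, plus the conditional relative entropy of $w^-$ given $w^0$ under $\mu_-^E$. Therefore
$$H(\nu_E|\gamma)\le H(\mu_+^E|\gamma)+H(\mu_-^E|\gamma)\le o(1)\,|B|. \tag{3.3}$$

**Step 3.** Fix $j$, and let $F$ be the sine or cosine of a finite real linear combination of the $w_e$. Let $F_x$ be its translate by $x$, and write $\partial_x=\partial_{k_{x,j}}$. Choose an integer $p$ so large that $F_x$ does not depend on $w_{y,j}$ for distinct $x,y\in p\mathbb Z^d$. For large $n$, let $B'$ be the set of $x\in B\cap p\mathbb Z^d$ for which $F_x$ depends only on coordinates in $E$. Then $|B'|/|B|\to p^{-d}$.

Let $Y$ be the map which adds $\varepsilon F_x$ to $w_{x,j}$ for each $x\in B'$. For $|\varepsilon|$ small, depending only on $F$, it is a diffeomorphism of $\mathbb R^E$ with Jacobian $\prod_{x\in B'}(1+\varepsilon\partial_xF_x)$. If $\rho$ is the density of $\gamma$, then $R=(\rho\circ Y/\rho)\det DY$ has $\gamma$-mean one. Taylor's formula gives
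$$\log R=\varepsilon\sum_{x\in B'}X_x+O(\varepsilon^2|B|),\qquad X_x=\partial_xF_x-F_x\big(w_{x,j}+\partial_xV_\Lambda(\phi_E)\big).$$
The error is uniform in $w$, $n$ and $B$. Indeed, with $k=\varepsilon\sum_{B'}F_xk_{x,j}$, the remainder from $V_\Lambda$ is at most $\kappa\|k\|_1\sup_{t,v}|(\xi_v,k(t))|$, which is $O(\varepsilon^2|B|)$ by (3.1).

The entropy inequality $\mathbb E_{\nu_E}\log R\le H(\nu_E|\gamma)$ and (3.3) now yield
$$\varepsilon\sum_{x\in B'}\mathbb E_{\nu_E}X_x\le\big(C\varepsilon^2+o(1)\big)|B|. \tag{3.4}$$

**Step 4.** Write $F$ in terms of exponentials, and split $V_\Lambda=V_\Lambda^++V_\Lambda^-$. Then $X_x$ becomes a fixed finite sum of products $P^+P^-$, where $P^\pm$ depends only on $(w^0,w^\pm)$. For each product,
$$\mathbb E_{\nu_E}[P^+P^-]=\mathbb E\big[\mathbb E_{\mu_+}(P^+|w^0_E)\ \mathbb E_{\mu_-}(P^-|w^0_E)\big].$$
Here $w^0_E$ denotes the coordinates of $w^0$ in $E$, and the outer expectation refers to the common law of $w^0$.

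Use homogeneity to move $x$ to the origin. Let $n$ and the distance from $x$ to $B^c$ tend to infinity. The factors $P^\pm$ converge in $L^2(\mu_\pm)$ to the corresponding expressions with $\phi$ and $V^\pm$, by Lemma 3.1 and dominated convergence. The conditional expectations converge to those given all of $w^0$, by martingale convergence. Hence
$$\mathbb E_{\nu_E}X_x\longrightarrow\mathbb E_\nu X,\qquad X=\partial_0F-F\,(w_{0,j}+\partial_0V).$$
The numbers $\mathbb E_{\nu_E}X_x$ are uniformly bounded, so the points near the boundary of $B$ are negligible in (3.4). We obtain $p^{-d}\varepsilon\,\mathbb E_\nu X\le C\varepsilon^2$ for small $\varepsilon$ of either sign. Thus $\mathbb E_\nu X=0$.

By homogeneity and linearity, $\nu$ satisfies (2.5) for $F=e^{i\phi(J')}$ whenever $J$ and $J'$ are finite combinations of the $J_e$. The convergence $\phi_E(t,f)\to\phi(t,f)$ holds in $L^2(\nu)$ uniformly in $t$, because it holds on each arc. Together with Lemma 3.1, this extends (2.5) to all $J,J'\in\mathcal T$. $\square$

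Let $\theta$ denote the reflection $t\mapsto-t$. Following [3], we call a field *thermal* if it is invariant under the rotations and reflections of $K$ and is OS-positive. The last condition means $\mathbb E[\theta\bar G\cdot G]\ge0$ for $G\in L^2(\Sigma([0,\beta/2]))$.

**Theorem 3.3.** *Let $\mu$ be a homogeneous Gibbs field of an arbitrary perturbation (GP), and let $s\ne t$ be points of $K$.*

1. *$\mu$ has the two-sided Markov property: $\Sigma([s,t])$ and $\Sigma([t,s])$ are conditionally independent given $\Sigma(\{s,t\})$.*
2. *Any homogeneous Gibbs field which coincides with $\mu$ on $\Sigma(\{s,t\})$ is equal to $\mu$.*
3. *$\mu$ is thermal.*

**Proof:** Rotations and reflections of $K$ preserve the class of homogeneous Gibbs fields, so we may take $\{s,t\}=\{0,\tau\}$. In Proposition 3.2 the Gibbs field $\nu$ agrees with $\mu_\pm$ on the arc $I_\pm$. Corollary 2.7 gives
$$\mu_+=\nu=\mu_-.$$
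This proves 2. The choice $\mu_+=\mu_-=\mu$ proves 1.

A reflection of $K$ fixes two points, so by 2 it preserves $\mu$. Every rotation is a product of two reflections. Finally, 1 and the reflection invariance give, for $G,G'\in L^2(\Sigma([0,\beta/2]))$,
$$\mathbb E[\theta\bar G'\cdot G]=\mathbb E\big[\overline{[G']}\,[G]\big],\qquad[G]:=\mathbb E\big(G\,|\,\Sigma(\{0,\beta/2\})\big). \tag{3.5}$$
This implies OS positivity. $\square$

### 3.2 The whole Weyl algebra

By (3.5), the Osterwalder–Schrader space of $\mu$ is
$$\mathcal H=L^2(\Sigma(\{0,\beta/2\})),\qquad\Omega=1.$$
The abelian sector $\mathcal A=L^\infty(\Sigma(\{0\}))$ acts on it by multiplication. We use the reconstruction theorem of Klein and Landau [1] (see also [2, §6]) in the following form.

**(KL)** There is a selfadjoint $L$ on $\mathcal H$ such that $e^{-tL}[G]=[G_t]$ for $0\le t\le\beta/2$ and bounded $\Sigma([0,\beta/2-t])$-measurable $G$. Here $G_t$ is $G$ moved forward in time by $t$. Put $\alpha_s=e^{isL}\cdot e^{-isL}$ and $\mathbf m=(\bigcup_s\alpha_s(\mathcal A))''$. Then $\Omega$ is cyclic and separating for $\mathbf m$ and defines a $\beta$-KMS state, whose Euclidean Green functions on $\mathcal A$ are the moments of $\mu$. The modular conjugation $\mathcal J$ is complex conjugation composed with the reflection $t\mapsto\beta/2-t$.

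Let $\mathcal W$ be the Weyl algebra over $\mathcal D_{\mathbb C}$, with $W(f)W(g)=e^{-i\operatorname{Im}(f,g)}W(f+g)$.

**Theorem 3.4.** *Let $\mu$ be a homogeneous Gibbs field of an arbitrary perturbation (GP).*

1. *The action of the abelian sector extends to a representation $\pi$ of $\mathcal W$ on $\mathcal H$, strongly continuous in $f$, and $\mathbf m=\pi(\mathcal W)''$.*
2. *The KMS state and, for $|s|<s_0$, the dynamics are given by*
$$\omega(W(f))=e^{-\frac12(f,c(0)f)}\,\mathbb E\exp(-\Delta_{u_{0,f}}V),\qquad\alpha_s(\pi(W(f)))=[T_s(\pi\circ W)](f). \tag{3.6}$$
3. *Suppose $\mu=\lim\mu_{\Lambda_n}$ with $\Lambda_n\uparrow\mathbb R^d$. Let $\omega_\Lambda$ be the KMS state obtained from the free Bose gas by the bounded perturbation $P_\Lambda=\int_{v\subset\Lambda}\varrho(dv)\,\pi_0(W(\xi_v))$, where $\pi_0$ is the free thermal representation. Then $\omega_{\Lambda_n}\to\omega$ on $\mathcal W$, and all the Euclidean Green functions on $\mathcal W$ converge.*

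**Proof:**

**Step 1.** We construct $\pi$. Take $\tau=\beta/2$. For $b\in\mathcal D$ put
$$J_b=\delta_0\otimes2c(0)b-\delta_{\beta/2}\otimes2c(\beta/2)b,\qquad k=\Gamma J_b.$$
By (2.1), $k$ is even in time, $k(0)=2b$, $k(\beta/2)=0$, and $\langle J_b,k\rangle=4(b,c(0)b)$. Moreover $u_{0,ib}=\pm k/2$ in the interior of $I_\pm$.

By (2.8), the law of the two time slices $(\phi_0,\phi_{\beta/2})$ is quasi-invariant under $\phi_0\mapsto\phi_0+2b$. For $f=a+ib$ define
$$\pi(W(f))\psi=e^{i\phi(0,a)+i(a,b)}\,R_b^{1/2}\,\psi(\phi_0+2b,\phi_{\beta/2}), \tag{3.7}$$
where $R_b$ is the Radon–Nikodym derivative which makes this operator unitary. The Weyl relations follow from the chain rule for $R_b$.

For bounded $\Sigma(I_+)$-measurable $G$ put
$$G^b=G(\phi+k)\exp\big(-\tfrac12\phi(J_b)-\tfrac14\langle J_b,k\rangle-\Delta_kV^+\big).$$
By (2.8) and (3.5), the map $[G]\mapsto[G^b]$ is an isometry. On functions of the two slices it is the shift of $\phi_0$ by $2b$, times the positive function $[1^b]$. This forces $[1^b]=R_b^{1/2}$, so $\pi(W(ib))[G]=[G^b]$.

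Let $G'$ and $G''$ be exponentials depending on finitely many times in $(0,\beta/2)$, and put $G=\theta\bar G'\cdot G''$. Then
$$\langle[G'],\pi(W(f))[G'']\rangle=\mathbb E\big[\theta\bar G'\,e^{i\phi(0,a)+i(a,b)}\,(G'')^b\big].$$
Apply (2.8) with $J=-J_b/2$ to the right side. The terms with $\phi(J_b)$ cancel, and so does the phase $e^{i(a,b)}$. The total shift becomes $\pm k/2$ on $I_\pm$, and the remaining constant is $e^{-\langle J_b,k\rangle/8}=e^{-(b,c(0)b)/2}$. Comparison with (2.10) gives
$$\langle[G'],\pi(W(f))[G'']\rangle=\Phi_G(0,f). \tag{3.8}$$
These vectors are total in $\mathcal H$, so the unitaries $\pi(W(f))$ are strongly continuous in $f$. The choice $G'=G''=1$ gives the first formula in (3.6).

**Step 2.** We identify the dynamics. Choose $\delta>0$ so that the times of $G'$ and $G''$ lie in $[\delta,\beta/2-\delta]$. By (KL), both vectors belong to the domains of $e^{\pm\delta L}$. Hence
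$$\zeta\longmapsto\big\langle e^{-i\bar\zeta L}[G'],\ \pi(W(f))\,e^{-i\zeta L}[G'']\big\rangle$$
is holomorphic for $|\operatorname{Im}\zeta|<\delta$. At $\zeta=it$ it equals $\Phi_{G_{-t}}(0,f)=\Phi_G(t,f)$, by (3.8) and rotation invariance. By the identity theorem it coincides with the function $\Theta$ of Proposition 2.6.

Taking $\zeta=s$ real and using (3.8) again, we obtain the second formula in (3.6). Its terms are weak integrals, and the series converges in norm.

**Step 3.** Put $\mathbf n=\pi(\mathcal W)''$. By (3.6), $\alpha_s(\mathbf n)\subset\mathbf n$ for $|s|<s_0$, hence for all $s$. Since $\mathcal A\subset\mathbf n$, we get $\mathbf m\subset\mathbf n$.

The algebra $\mathcal J\mathbf n\mathcal J$ is generated by multiplications and unitary shifts in the variable $\phi_{\beta/2}$. These commute with (3.7). By Tomita's theorem,
$$\mathbf m'=\mathcal J\mathbf m\mathcal J\subset\mathcal J\mathbf n\mathcal J\subset\mathbf n'.$$
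Hence $\mathbf n\subset\mathbf m$, and assertions 1 and 2 are proved.

**Step 4.** The field $\mu_\Lambda$ is Markov and thermal, because $\mu_0$ is so [3] and the invariant density (2.2) factorizes over arcs. Section 2.2 and Steps 1–3 therefore apply to it, with $\varrho$ restricted to $v\subset\Lambda$ and with the same $s_0$.

For $\Lambda=\emptyset$ they give the free thermal representation $\pi_0$, which is a factor. Since $\mu_\Lambda$ is equivalent to $\mu_0$, formula (3.7) shows that the representation attached to $\mu_\Lambda$ is unitarily equivalent to $\pi_0$. Furthermore,
$$i[W(\xi_v),W(f)]=2\sin(\xi_v,\operatorname{Im}f)\,W(f+\xi_v),$$
so (2.12) is the Dyson series of the free dynamics perturbed by $P_\Lambda$. A factor has at most one normal $\beta$-KMS state for a given dynamics [18, §5.3]. The state attached to $\mu_\Lambda$ is therefore $\omega_\Lambda$.

Expand the exponential in the first formula of (3.6). Dominated convergence gives $\omega_{\Lambda_n}(W(f))\to\omega(W(f))$. The second formula and dominated convergence then give convergence of the real-time Green functions of Weyl operators when all times satisfy $|s_j|<s_0$.

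Now fix Euclidean times $t_1\le\dots\le t_l<t_1+\beta$, and evaluate the Green functions at the complex times $\zeta t_1,\dots,\zeta t_l$. By Araki's theorem [19] they are holomorphic and bounded by one in a strip $0<\operatorname{Im}\zeta<1+\epsilon$, and continuous on its closure. Their differences from the Green function of $\omega$ tend to zero on a real interval. By subharmonicity of the logarithm of the modulus, the differences tend to zero at $\zeta=i$. $\square$

**Remarks**

1. By Proposition 2.4, both theorems apply to the translation invariant limits constructed in [3, §3] at real coupling. The same proposition supplies homogeneous Gibbs fields for every other perturbation (GP).
2. Theorems 3.3 and 3.4 are the interacting, infinite volume counterparts of Propositions 2.11 and 2.5 of [3]. In particular, $\mathcal A$ and $\mathcal J\mathcal A\mathcal J$ generate a maximal abelian algebra on $\mathcal H$.
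3. The test functions range over the dense subspace $\mathcal D_{\mathbb C}$ of $L^2$. Continuity in the $L^2$ norm fails whenever the field has a nonzero constant mean.

The two theorems cannot be reduced to a uniqueness statement. We show this by the convexity argument of Israel [20].

**Proposition 3.5.** *Let $\int\chi=1$ and $\sigma(t,x)=\sin\phi(t,\chi_x)$. For every $d$, $\beta$ and noncritical $z$ there is a real $U\in L^1(\mathbb R^d)$ such that the nonlocal gentle perturbation*
$$V_\Lambda=-\int_Kdt\int_\Lambda\!\int_\Lambda U(x-y)\,\sigma(t,x)\,\sigma(t,y)\,dx\,dy$$
*has more than one translation invariant Gibbs field.*

**Proof:** Suppose that there is exactly one, $\mu^U$, for each $U$. Put $g_U(x)=\int_K\mathbb E[\sigma(t,x)\sigma(t,0)]\,dt$. The compactness argument of Proposition 2.4 shows that the averages considered there converge to $\mu^U$, and that $\mu^U$ depends continuously on $U$. Differentiating $\log Z_\Lambda$ along lines in $L^1$, we find that $P(U)=\lim|\Lambda|^{-1}\log Z_\Lambda$ exists along cubes. It is Lipschitz and has the Gâteaux derivative $g_U\in L^\infty$.

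Let $g^0$ be the analogue of $g_U$ for the free field shifted by the constant $\pi/2$. Then $g^0(x)\to\beta e^{-(\chi,c(0)\chi)}>0$ as $|x|\to\infty$. A smooth time-independent shift equal to $\pi/2$ on $\Lambda+\operatorname{supp}\chi$ can be chosen with relative entropy at most $C|\Lambda|$. Jensen's inequality therefore gives $P(U)-\int Ug^0\ge-C$.

A continuous, Gâteaux differentiable function on a Banach space which is bounded below has derivatives of arbitrarily small norm [21]. So for some $U$ the norm $\|g_U-g^0\|_\infty$ is small enough that $g_U$ stays above a positive constant for large $|x|$.

For some $t$, the averages $F_\Lambda=|\Lambda|^{-1}\int_\Lambda\sigma(t,x)\,dx$ then converge in $L^2$ to a translation invariant $F\neq0$, with $|F|\le1$. By uniqueness $\mu^U$ is even, so $\mathbb EF=0$. Apply (2.5) to an exponential times $F_\Lambda$, and note that $\partial_kF_\Lambda=O(|\Lambda|^{-1})$. It follows that $(1+F)\mu^U$ is a second translation invariant Gibbs field, a contradiction. $\square$

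## 4. Concluding Remarks

### 4.1

Homogeneity is used only in Step 4 of Proposition 3.2, where an average over a large cube is turned into a local identity. Any other lattice of periods can be treated by a linear change of variables in the cosine basis. For nonperiodic Gibbs fields, such as interface states, Proposition 2.6 and Corollary 2.7 remain valid. We have not proved that such fields are Markov or thermal.

### 4.2

Theorem 3.3 shows that distinct homogeneous phases differ in the joint law of any two time slices. We do not know whether one slice always suffices.

### 4.3

The gap $h\ge h_0>0$ enters through Lemma 2.1, and the trigonometric form of the interaction gives the convergence of (2.12). The critical gas and the polynomial perturbations of [4,5] are therefore not covered. As in [3], the ultraviolet cutoff $\chi$ is kept fixed, and the perturbations do not conserve the particle number.
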